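\documentclass[preprint,pre,aps]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\numberwithin{equation}{section}
\begin{document}

\title{Exact Statistics of Nematic Fluid Vesicles, and the Limit of Stability of the Spherical State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluid vesicles of genus zero with $n$-atic tangent-plane order are studied in the Ginzburg-Landau-Helfrich model. In the lowest Landau level, with shape fluctuations included, the partition function was previously known only for vector order. It is found here for nematic order, at every temperature and every admissible rigidity, as a single integral of error functions. The solution gives the order parameter, the spectrum of shape fluctuations, and the thermal crossover from tetrahedral to coplanar vortices. The criterion for a vesicle to burst is also re-examined, with no truncation of either shape or order. For every $n$, a sharp value of the malleability separates continuous from discontinuous mean-field ordering, and this value is bounded below by a positive constant independent of $n$. For vector and nematic order it is proved to lie strictly below the critical malleability of the lowest-Landau-level theory, by at least seven per cent in the vector case. The bursting instability is therefore pre-empted by a first-order transition.
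\end{abstract}
\maketitle

\section{Introduction}

The molecules of a fluid bilayer may acquire a common orientation in the tangent plane while remaining free to flow. If the orientation is defined modulo $2\pi/n$, the order is called $n$-atic and is described by a complex field $\psi$. Molecular tilt has $n=1$, nematic order has $n=2$, and hexatic order has $n=6$. Gaussian curvature frustrates such order, and on a closed surface of genus zero $\psi$ must have $2n$ zeros, or vortices, counted with multiplicity. A vesicle which orders will therefore change its shape.

The standard free energy, in units of $k_BT$, is
\begin{equation}\label{F}
F=\int\left\{r|\psi|^2+\tfrac12u|\psi|^4+C|\nabla\psi|^2+\tfrac12\kappa(k_1+k_2)^2\right\}d{\cal A},
\end{equation}
where $k_1,k_2$ are the principal curvatures, $\nabla$ is the covariant derivative, and the total area ${\cal A}$ is fixed. It was treated in mean-field theory by MacKintosh and Lubensky \cite{ML}, by Park, Lubensky and MacKintosh \cite{PLM}, and by Park \cite{Park}. These authors confined $\psi$ to the lowest Landau level, and found that order and deformation develop continuously below $r_c=-4\pi nC/{\cal A}$.

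Thermal fluctuations were added by Evans \cite{Evans}, who integrated out the shape and obtained a quartic free energy for $2n+1$ complex amplitudes. Its partition function was evaluated exactly for $n=1$. For larger $n$ the model was regarded as insoluble, and a Hartree-Fock approximation was used. Evans also showed that the quartic term loses its positivity when the `malleability'
\[
\mu=\frac{n^2C^2}{{\cal A}u\kappa}
\]
exceeds a critical value $\mu_c(n)$. This was interpreted as a bursting of the vesicle, with ordinary continuous ordering for all $\mu<\mu_c$. More recently, Napoli and Paparini \cite{NP} found a discontinuous bifurcation in nematic bubbles. Their model has a term linear in the order which couples it to the extrinsic curvature. Equation (\ref{F}) has no such term.

For $n=2$ the five amplitudes transform like the order parameter of a $d$-wave superfluid or a spin-2 condensate. The minima of the general quartic energy of such a field are known \cite{Mermin,CYH}, as is their description by four points on a sphere \cite{BTD,Lamacraft}. So are the spectrum of the single-mode quantum problem \cite{UK} and the effect of Gaussian fluctuations \cite{Turner,Song}. The classical partition function, which is needed here, does not appear to have been evaluated.

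Both of the main results of Ref.~\cite{Evans} are improved in this paper. In section \ref{stability}, the full functional (\ref{F}) is shown to have a sharp threshold $\mu_*(n)$ for first-order behaviour. It satisfies $0<\mu_*\le\mu_c$ for every $n$, and $\mu_*<\mu_c$ for $n=1$ and $2$. In section \ref{exact}, the fluctuating model is solved for $n=2$, with the result (\ref{Z}). This is compared with the Hartree-Fock approximation in section \ref{HF}. The integrals are worked out in two appendices.

\section{Calculation}

The reduction of Ref.~\cite{Evans} is recalled first. Let
\[
\lambda=4\pi\mu,\qquad \omega=\sqrt{{\cal A}/u},\qquad \tau=(r-r_c)\,\omega,
\]
so that $\tau$ is a scaled temperature. In the lowest Landau level,
\[
\psi=\sqrt{\frac{4\pi\omega}{\cal A}}\sum_{p=-n}^na_p\phi_p,\qquad
\phi_p=\sqrt{\frac{(2n+1)!}{4\pi(n+p)!(n-p)!}}\,
\sin^{n+p}\frac\theta2\,\cos^{n-p}\frac\theta2\;e^{ip\varphi}.
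\]
Define $f=4\pi|\sum_pa_p\phi_p|^2$, with spherical harmonic coefficients $f_{lm}$, and put
\[
P_l=\frac1{4\pi}\sum_m|f_{lm}|^2,\qquad R=\sum_p|a_p|^2 .
\]
Then $P_0=R^2$, and $P_l=0$ for $l>2n$. If $\rho_{lm}$ are the coefficients of the fractional radial displacement, the free energy to fourth order in $\psi$ is, up to a constant,
\begin{equation}\label{Fquad}
F=\tau R+\tfrac12\sum_lP_l+\sum_{l\ge2,\,m}\left\{\Delta_l|\rho_{lm}|^2+\frac{nC\omega}{\cal A}(l-1)(l+2)f_{lm}^*\rho_{lm}\right\},
\end{equation}
with $\Delta_l=\frac12\kappa(l-1)l(l+1)(l+2)$. Integration over the shape leaves
\begin{equation}\label{Feff}
F^{\rm eff}=\tau R+\tfrac12\sum_{l=0}^{2n}(1-\lambda w_l)P_l,\qquad
w_0=0,\quad w_l=\frac{(l-1)(l+2)}{l(l+1)}\quad(l\ge1).
\end{equation}
The partition function is ${\cal Z}=\int e^{-F^{\rm eff}}\prod_pd^2a_p$, where $d^2a=d({\rm Re}\,a)\,d({\rm Im}\,a)$. Factors independent of $\tau$ and $\lambda$ have been dropped.

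Now let $n=2$. With ${\bf S}$ the spin-2 matrices, define
\[
{\bf M}=a^\dagger{\bf S}a,\qquad \Theta=a_0^2-2a_1a_{-1}+2a_2a_{-2},\qquad Q=\sqrt{R^2-|\Theta|^2},
\]
and write $M=|{\bf M}|$. The symmetric square of spin 2 contains the spins 0, 2 and 4 once each. There are therefore exactly three independent quartic forms invariant under rotations and changes of phase. They may be taken to be $R^2$, $Q^2$ and $M^2$, and any invariant quartic is fixed by its values on the following three basis states. Here $L_l$ is the Legendre polynomial of $\cos\theta$.
\begin{center}
\begin{tabular}{ccl}
\hline
state & $\quad(R^2,Q^2,M^2)\quad$ & $f$\\ \hline
$\phi_{-2}$ & $(1,1,4)$ & $1+2L_1+\frac{10}7L_2+\frac12L_3+\frac1{14}L_4$\\
$\phi_{-1}$ & $(1,1,1)$ & $1+L_1-\frac57L_2-L_3-\frac27L_4$\\
$\phi_{0}$ & $(1,0,0)$ & $1-\frac{10}7L_2+\frac37L_4$\\ \hline
\end{tabular}
\end{center}
A term $cL_l$ contributes $c^2/(2l+1)$ to $P_l$. Hence, for every state,
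\begin{equation}\label{Pl}
\begin{aligned}
P_1&=\tfrac13M^2, & P_2&=\tfrac5{49}(4R^2-4Q^2+M^2),\\
P_3&=\tfrac1{28}(5Q^2-M^2),\qquad & P_4&=\tfrac1{1764}(36R^2-15Q^2-5M^2).
\end{aligned}
\end{equation}
Substitution in equation (\ref{Feff}) gives
\begin{equation}\label{F2}
F^{\rm eff}=\tau R+AR^2+BQ^2+DM^2,
\end{equation}
where
\[
A=\frac{300-61\lambda}{420},\qquad B=\frac{11\lambda-20}{168},\qquad D=\frac{100-9\lambda}{504}.
\]
The variable $Q/R$ describes the arrangement of the vortices \cite{BTD,Lamacraft}. When $Q=0$, which forces $M=0$, they form two antipodal pairs and so lie at the corners of a rectangle. When $Q=R$ and $M=0$, they form a regular tetrahedron.

\section{Stability Analysis}\label{stability}

Let $\lambda_c=4\pi\mu_c$ be the value at which the quartic part of equation (\ref{Feff}) ceases to be positive. For vector order, $\lambda_c=9$ \cite{Evans}. For nematic order, $A$, $D$ and $A+B=(500-67\lambda)/840$ are all positive when $\lambda<300/61$, so the quartic part of equation (\ref{F2}) is positive. For larger $\lambda$ it is negative at $Q=M=0$. Thus
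\begin{equation}\label{lc}
\lambda_c(1)=9,\qquad\lambda_c(2)=300/61 .
\end{equation}
The second value replaces $\mu_c(2)=125/1567\pi$, printed in Ref.~\cite{Evans}. That figure cannot be right, since $w_l<1$ implies $\lambda_c>1$.

This criterion tests only small disturbances of the sphere. Disturbances of any size will now be admitted, so the rest of this section concerns the full functional (\ref{F}) on smooth embedded surfaces of genus zero. Rescale lengths so that the area is $4\pi$, and replace $\psi$ by $\sqrt{\kappa/C}\,\psi$. The Gaussian curvature $K=k_1k_2$ integrates to $4\pi$, so $F=8\pi\kappa+\kappa{\cal E}$, where
\begin{equation}\label{E}
{\cal E}=\tfrac12U-G+\frac{n^2}{2\lambda}I+\delta\int|\psi|^2d{\cal A}.
\end{equation}
Here $\delta=(r-r_c){\cal A}/4\pi C$, with the area in its original units, and
\[
U=\int(k_1-k_2)^2d{\cal A},\qquad G=\int\left(n|\psi|^2-|\nabla\psi|^2\right)d{\cal A},\qquad I=\int|\psi|^4d{\cal A}.
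\]
The disordered sphere has ${\cal E}=0$. At $\delta=0$, minimization over the amplitude of $\psi$ shows that a given shape and texture can reach ${\cal E}<0$ if and only if $G>0$ and $\lambda>n^2UI/G^2$. Define
\begin{equation}\label{Lambda}
\Lambda=\frac{n^2UI}{G^2},\qquad \lambda_*(n)=4\pi\mu_*(n)=\inf\Lambda ,
\end{equation}
the infimum being over all shapes and fields with $G>0$. The expansion (\ref{Fquad}) supplies states of negative ${\cal E}$ whenever $\lambda>\lambda_c$, so $\lambda_*\le\lambda_c$.

The commutator of two covariant derivatives is $\pm inK$. Completing a square, in the manner of Bogomol'nyi \cite{Bog}, therefore gives
\begin{equation}\label{Boch}
\int|\nabla\psi|^2d{\cal A}\ge n\int K|\psi|^2d{\cal A}
\end{equation}
on any closed surface. This inequality is used twice below.

The number $\lambda_*$ decides the order of the mean-field transition. Suppose first that $\lambda<\lambda_*$. By definition, $G\le n\sqrt{UI/\lambda_*}$, and the arithmetic-geometric mean inequality gives
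\[
{\cal E}\ge\left(1-\sqrt{\lambda/\lambda_*}\right)\left(\tfrac12U+\frac{n^2}{2\lambda}I\right)+\delta\int|\psi|^2d{\cal A}.
\]
The disordered sphere is then the global minimum for $\delta\ge0$. For $\delta<0$, since $\int|\psi|^2\le\sqrt{4\pi I}$, every state with ${\cal E}<0$ has $U$ and $I$ of order $\delta^2$. The transition is continuous.

Suppose instead that $\lambda>\lambda_*$. Then ${\cal E}$ takes negative values at $\delta=0$, and hence for small positive $\delta$, but not for $\delta\ge n$. The sphere ceases to be the global minimum at some $\delta_1$ with $0<\delta_1\le n$, where it is still linearly stable. By inequality (\ref{Boch}), any state with ${\cal E}<0$ must have $K<1-\delta/n$ somewhere. The curvature therefore jumps by a finite amount at $\delta_1$, and the transition is of first order.

It is shown next that $\lambda_*$ is bounded away from zero, uniformly in $n$. Set $\delta=0$. Wherever $|\psi|^2>\lambda/n$, reduce the modulus of $\psi$ to $\sqrt{\lambda/n}$, keeping its phase. This increases neither the gradient energy nor the potential energy. It may therefore be assumed that $s=n|\psi|^2/\lambda\le1$, and inequality (\ref{Boch}) gives
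\begin{equation}\label{low}
{\cal E}\ge\tfrac12U-\lambda\int\left\{(1-K)s-\tfrac12s^2\right\}d{\cal A}.
\end{equation}
The integrand never exceeds
\[
J=(k_1-1)^2+(k_2-1)^2=(k_1+k_2-1)^2+1-2K .
\]
For $K\ge1$ this is obvious. For $K<0$ the integrand is at most $\frac12-K\le J$. For $0\le K<1$ it is at most $\frac12(1-K)^2$. In that case either both curvatures are non-positive, so that $J\ge2$, or both are non-negative, so that $1-K\le|k_1-1|+|k_2-1|$. Either way the bound holds.

Let $\bar H$ be the area average of $\frac12(k_1+k_2)$, with the orientation chosen to make $\bar H\ge0$. Direct expansion gives
\[
\int J\,d{\cal A}=U+16\pi(1-\bar H),\qquad
\int\sum_{i=1}^2(k_i-\bar H)^2d{\cal A}=U+8\pi(1-\bar H^2).
\]
De Lellis and M\"uller \cite{DM} proved that, for every smooth closed connected surface in three dimensions, the second of these integrals is at most $C_0U$, where $C_0\ge1$ is a universal constant. Since $1-\bar H\le\max(0,1-\bar H^2)$, it follows that $\int J\le(2C_0-1)U$. Inequality (\ref{low}) then yields
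\begin{equation}\label{bounds}
\frac1{4C_0-2}\le\lambda_*(n)\le\lambda_c(n)\qquad\mbox{for every }n .
\end{equation}
For convex shapes, Minkowski's inequality \cite{Schneider} states that $\bar H\ge1$. Then $\int J\le U$, so every convex shape has $\Lambda\ge\frac12$.

It remains to ask whether the upper bound is attained. For $n=1$ and $2$ it is not. Consider the prolate surfaces of revolution with metric
\begin{equation}\label{family}
\frac{dz^2}{\Phi}+\Phi\,d\varphi^2,\qquad\Phi=v-\epsilon\,\eta(v),\qquad v=1-z^2,\qquad|z|\le1,
\end{equation}
carrying the field $\psi=\Phi^{n/2}$ in the frame of meridians and parallels. These surfaces have area $4\pi$ exactly, and $G>0$ for small $\epsilon>0$ with the choices of $\eta$ below. It is shown in appendix \ref{trial} that
\begin{equation}\label{slopes}
\begin{aligned}
n&=1,\quad\eta=v^2: & \Lambda&=9\left(1-\tfrac27\epsilon+O(\epsilon^2)\right),\\
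n&=2,\quad\eta=34v^2+27v^3:\quad & \Lambda&=\tfrac{300}{61}\left(1-\tfrac{4232}{793}\epsilon+O(\epsilon^2)\right).
\end{aligned}
\end{equation}
Each family starts from the value (\ref{lc}) and falls below it. The same appendix evaluates $\Lambda$ exactly for vector order on a spheroid of aspect ratio $\sqrt2$, and finds $\Lambda<8.37$. Hence
\begin{equation}\label{strict}
\mu_*(1)<0.93\,\mu_c(1),\qquad\mu_*(2)<\mu_c(2).
\end{equation}
For both vector and nematic order there is thus an interval of malleabilities in which the quartic theory predicts continuous ordering, although the full functional has a first-order transition at a higher temperature.

\section{Shape Correlations}

The fluctuating theory (\ref{Fquad}) is now resumed. For given $\psi$, each $\rho_{lm}$ is Gaussian, with variance $1/2\Delta_l$. (This is half the thermal term of Ref.~\cite{Evans}, because $\rho$ is real.) Its mean $\bar\rho_{lm}$ is found by completing the square, and satisfies $\Delta_l\sum_m|\bar\rho_{lm}|^2=\frac12\lambda w_lP_l$. The ensemble is rotationally invariant, so
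\begin{equation}\label{shape}
\langle\rho_{lm}^*\rho_{l'm'}\rangle=\frac{\delta_{ll'}\delta_{mm'}}{2\Delta_l}\left(1+\frac{\lambda w_l}{2l+1}\langle P_l\rangle\right).
\end{equation}
For nematic order, equations (\ref{Pl}) and (\ref{F2}) express every $\langle P_l\rangle$ through
\begin{equation}\label{moments}
\langle R^2\rangle=-\frac{\partial\ln{\cal Z}}{\partial A},\qquad
\langle Q^2\rangle=-\frac{\partial\ln{\cal Z}}{\partial B},\qquad
\langle M^2\rangle=-\frac{\partial\ln{\cal Z}}{\partial D}.
\end{equation}
The order parameter is $\langle\int|\psi|^2d{\cal A}\rangle=-\omega\,\partial\ln{\cal Z}/\partial\tau$. It is therefore sufficient to know ${\cal Z}$ with $\tau$, $A$, $B$ and $D$ treated as independent.

\section{Validity of the Approximations}

The results (\ref{bounds}) and (\ref{strict}) are statements about the minima of the functional (\ref{F}), and involve no approximation to it. The thermal results which follow are exact for the effective free energy (\ref{Feff}), and rest on the same assumptions as that equation. The neglect of higher Landau levels requires $|r-r_c|\ll C/{\cal A}$ \cite{Evans}, which is $|\tau|\ll\sqrt{\mu\kappa}/n$. Any fixed range of $\tau$ meets this condition when $\kappa$ is large at fixed $\mu$.

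Section \ref{stability} adds a further restriction. For $\mu_*<\mu<\mu_c$ there are strongly deformed states whose free energy lies below that of the sphere by an amount proportional to $\kappa$. In that interval the quartic theory, for vector as well as nematic order, should be read as describing a metastable, nearly spherical vesicle.

\section{Non-Perturbative Solution for Nematic Order}\label{exact}

The partition function is an integral over ten real variables, whose integrand depends on only three combinations. The volume of phase space at given values of these is calculated in appendix \ref{density}. It is
\begin{equation}\label{dos}
\frac{\pi^5}6\,M\min(M,\,2Q-M)\;dR\,dQ\,dM,\qquad 0\le M\le2Q\le2R .
\end{equation}
Multiplied by $e^{-F^{\rm eff}}/{\cal Z}$, this is the joint distribution of $R$, $Q$ and $M$ at any temperature.

Let $0\le\lambda<300/61$. The minimum in equation (\ref{dos}) vanishes at both ends of the range of $M$, and has slope $\pm1$. An integration by parts gives
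\begin{equation}\label{parts}
\int_0^{2Q}M\min(M,2Q-M)\,e^{-DM^2}dM=\frac1{2D}\left(\int_0^Q-\int_Q^{2Q}\right)e^{-DM^2}dM .
\end{equation}
Hence, with $E(x)=2\erf x-\erf2x$,
\begin{equation}\label{Z2}
{\cal Z}=\frac{\pi^{11/2}}{24D^{3/2}}\int_0^\infty dR\,e^{-\tau R-AR^2}\int_0^RdQ\,e^{-BQ^2}E(\sqrt D\,Q).
\end{equation}
Alternatively, put $M=sQ$ on the right of equation (\ref{parts}). The $Q$ integral is then $\int_0^RQe^{-(B+Ds^2)Q^2}dQ$, which is elementary, and the $R$ integral is of the form
\[
h(q)=\int_0^\infty e^{-\tau R-qR^2}dR=\frac{\sqrt\pi}{2\sqrt q}\,e^{\tau^2/4q}\erfc\frac\tau{2\sqrt q}.
\]
The solution is
\begin{equation}\label{Z}
{\cal Z}=\frac{\pi^5}{24D}\left(\int_0^1-\int_1^2\right)\frac{h(A)-h(A+B+Ds^2)}{B+Ds^2}\,ds .
\end{equation}
The integrand is regular where its denominator vanishes, so the formula holds for either sign of $B$. With equations (\ref{shape}) and (\ref{moments}), it gives the order parameter and the mean square of every shape mode.

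At the mean-field transition, $\tau=0$, the last integral is elementary. For $B>0$,
\[
{\cal Z}=\frac{\pi^{11/2}\,[\,2\chi(1)-\chi(2)\,]}{48\sqrt{ABD^3}},\qquad
\chi(s)=\arctan\sqrt{\frac{Ds^2}B}-\arctan\sqrt{\frac{ADs^2}{B(A+B+Ds^2)}} ,
\]
and the result for $B\le0$ follows by analytic continuation.

The low-temperature limit, $\tau\to-\infty$, is obtained from equation (\ref{Z2}) by Laplace's method. The variable $R$ has fluctuations of order unity about the large value
\begin{equation}\label{R0}
R_0=\frac{|\tau|}{2\min(A,A+B)} .
\end{equation}
Since $E(x)\to1$ for large $x$, the inner integral is asymptotic to $e^{|B|R^2}/2|B|R$ when $B<0$, and to $R$ when $B=0$. When $B>0$ it converges, and is evaluated using $\int_0^\infty e^{-BQ^2}\erf(kQ)\,dQ=\arctan(k/\sqrt B)/\sqrt{\pi B}$. Thus
\begin{equation}\label{lowT}
{\cal Z}\simeq\frac{\pi^5}{24D^{3/2}}\times
\begin{cases}
\dfrac{\sqrt\pi\,h(A+B)}{2|B|R_0}, & \lambda<20/11,\\[2ex]
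\sqrt\pi\,R_0\,h(A), & \lambda=20/11,\\[1ex]
\dfrac{h(A)}{\sqrt B}\arctan\dfrac{2D^{3/2}}{\sqrt B\,(B+3D)},\quad & \lambda>20/11 .
\end{cases}
\end{equation}
The first line describes tetrahedral vortices and the last describes coplanar ones, as expected from the known minima of equation (\ref{F2}) \cite{Mermin,CYH}.

The solution also shows how fluctuations round the change between these arrangements. Let $\tau\to-\infty$ and $B\to0$ with $b=BR_0^2$ fixed, and put $y=Q/R$. Then $E\to1$ except on an interval of $y$ of width $O(1/R_0)$. By equation (\ref{Z2}), $y$ has the limiting probability density
\begin{equation}\label{cross}
\frac{e^{-by^2}}{\int_0^1e^{-by'^2}dy'},\qquad0\le y\le1 .
\end{equation}
The crossover therefore has a width in malleability proportional to $\tau^{-2}$. At its centre, all values of $y$ between the rectangle and the tetrahedron are equally likely. Since $M$ remains of order unity, equation (\ref{Pl}) gives
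\[
\langle P_2\rangle\simeq\tfrac{20}{49}R_0^2\left(1-\langle y^2\rangle\right),\qquad
\langle P_3\rangle\simeq\tfrac5{28}R_0^2\,\langle y^2\rangle .
\]
By equation (\ref{shape}), the crossover appears in the shape as a transfer of weight from the $l=3$ modes to the $l=2$ modes.

The last line of equation (\ref{lowT}) can be checked independently by a Gaussian calculation of the kind used in Refs.~\cite{Turner,Song}. Regard $a$ as a complex symmetric traceless tensor. Write $a=e^{i\varphi}(X+iW)$, with $X$ and $W$ real and orthogonal, $|W|\le|X|$ and $0\le\varphi<\pi$. Let the eigenvalues of $X$ be proportional to $\cos(\gamma-2\pi j/3)$. Then $\gamma=0$ corresponds to two double vortices and $\gamma=\pi/6$ to a square, and
\[
Q^2=4X^2W^2,\qquad M^2=16X^2\sum_{j=1}^3W_j^2\sin^2(\gamma-2\pi j/3),
\]
where $W_j$ are the normalized off-diagonal components of $W$ in the frame of $X$. At low temperature $W$ is small, and the measure is $|X|\,d\varphi\,d^5X\,d^4W$. The variable $c=|\cos3\gamma|$ is uniformly distributed under $d^5X$, and integration over $W$ gives it the weight
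\[
\left[B(B+3D)^2+4D^3(1-c^2)\right]^{-1/2}.
\]
This is the low-temperature distribution of the aspect of the rectangle. Its integral over $0\le c\le1$ is $1/2D^{3/2}$ times the arctangent in equation (\ref{lowT}). The remaining factors amount to $\pi^5h(A)/12\sqrt B$, so the two calculations agree.

\section{Comparison with the Hartree-Fock Approximation}\label{HF}

With the weight $e^{-\tau R}$ alone, the density (\ref{dos}) gives $\langle R^2\rangle=\langle M^2\rangle=30/\tau^2$ and $\langle Q^2\rangle=20/\tau^2$. At high temperature, therefore,
\[
{\cal Z}=\frac{\pi^5}{\tau^5}\left[1-\frac{300-43\lambda}{12\tau^2}+O(\tau^{-4})\right].
\]
In the one-loop calculation of Ref.~\cite{Evans}, the coefficient of $-\tau^{-2}$ is $25-10\lambda f(2)$, where the constant $f(2)=43/120$ was obtained by summing the vertex functions. The two expressions coincide, which is a second check.

At low temperature the Hartree-Fock equation of Ref.~\cite{Evans} gives $\langle R\rangle\simeq150|\tau|/(300-43\lambda)$. The exact result (\ref{R0}) is $420|\tau|/(500-67\lambda)$ for $\lambda\le20/11$, and $210|\tau|/(300-61\lambda)$ for $\lambda\ge20/11$. On a rigid sphere the approximation thus underestimates the order by about forty per cent. It also depends on $A$, $B$ and $D$ through only one linear combination. It consequently misses both the crossover (\ref{cross}) and the divergence at $\lambda=300/61$, so its failure for $n=2$ is qualitative as well as quantitative.

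\section{Conclusion}

The lowest-Landau-level model of a fluctuating vesicle has been solved for nematic order, at all temperatures and all malleabilities for which its partition function exists. The solution follows from a piecewise quadratic density of states. It yields the order parameter, the shape spectrum, and the scaling form of the crossover between tetrahedral and coplanar vortices.

For the untruncated free energy, a sharp threshold $\mu_*(n)$ has been shown to separate continuous from first-order ordering. Sufficiently stiff vesicles order continuously, with a bound that is uniform in $n$. For vector and nematic order, $\mu_*$ lies strictly below the critical malleability $\mu_c$, so the sphere gives way to a state of finite deformation before the quartic term becomes unstable.

The exact value of $\mu_*$ has not been found, nor has it been decided whether $\mu_*<\mu_c$ for $n\ge3$. The partition function for $n\ge3$ also remains unknown, since further quartic invariants then enter.

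\appendix

\section{Solution of the Phase-Space Integral}\label{density}

The density (\ref{dos}) is found by inverting a Laplace transform. The method is a classical counterpart of the counting of spin-2 states by a generating function \cite{UK}, and the piecewise polynomial result is of the type familiar from the work of Duistermaat and Heckman \cite{DH}. Neither is needed for the proof.

Since $M_z=\sum_pp|a_p|^2$, the integral below is Gaussian and factorizes. For real $s>0$, real $t$ and complex $\zeta$, let $\sigma=\sqrt{s^2-|\zeta|^2}>2|t|$. The amplitude $a_0$ contributes $\pi/\sigma$. For $p=1,2$, the exponent is a Hermitian form in $(a_p,a_{-p}^*)$, with determinant $\sigma^2-p^2t^2$. Hence
\begin{equation}\label{Laplace}
\int e^{-sR+{\rm Re}(\zeta^*\Theta)+tM_z}\prod_pd^2a_p=\frac{\pi^5}{\sigma(\sigma^2-t^2)(\sigma^2-4t^2)} .
\end{equation}

Write $x_+=\max(x,0)$, and define
\[
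\beta(Q,m)=\tfrac1{24}\left[(2Q-|m|)_+^2-2(Q-|m|)_+^2\right].
\]
Integrating first over $Q$ shows that
\[
\int_0^\infty dQ\int_{-\infty}^\infty dm\,(kQ-|m|)_+^2\,e^{-\sigma Q+tm}=\frac{4k^3}{\sigma^2(\sigma^2-k^2t^2)} .
\]
Taking $k=2$ and $k=1$ gives
\begin{equation}\label{spline}
\int_0^\infty dQ\int_{-\infty}^\infty dm\,\beta(Q,m)\,e^{-\sigma Q+tm}=\frac1{(\sigma^2-t^2)(\sigma^2-4t^2)} .
\end{equation}

Now consider the positive measure
\begin{equation}\label{cand}
\frac{\pi^5}{2\pi Q}\,\beta(Q,M_z)\,dR\,d^2\Theta\,dM_z
\end{equation}
on the cone $R>|\Theta|$. It is invariant under Lorentz transformations of $(R,{\rm Re}\,\Theta,{\rm Im}\,\Theta)$, because $Q$ is the Lorentzian length of that vector. Its Laplace transform thus depends on $s$ and $\zeta$ only through $\sigma$, and may be evaluated at $\zeta=0$, $s=\sigma$. At fixed $R$, the element $d^2\Theta$ becomes $2\pi Q\,dQ$ once the phase of $\Theta$ is integrated out. Also $\int_Q^\infty e^{-\sigma R}dR=e^{-\sigma Q}/\sigma$. By equation (\ref{spline}), the transform is equal to (\ref{Laplace}).

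A measure is determined by its Laplace transform on an open set. So (\ref{cand}) is the distribution of $(R,\Theta,M_z)$, and the density of $(R,Q,M_z)$ is $\pi^5\beta(Q,M_z)$ on $0\le Q\le R$.

Rotations preserve $R$, $Q$ and the phase-space volume, and act on ${\bf M}$ as a vector. At given $R$, $Q$ and $M$, the component $M_z$ is therefore uniform on $[-M,M]$. If $\nu$ is the density of $(R,Q,M)$, this means that $\pi^5\beta(Q,m)=\int_{|m|}^\infty\nu\,dM/2M$. Differentiation gives
\[
\nu=-2\pi^5M\,\frac{\partial\beta(Q,M)}{\partial M}=\frac{\pi^5}6M\left[(2Q-M)_+-2(Q-M)_+\right],
\]
which is equation (\ref{dos}).

\section{Solution of the Integrals on Surfaces of Revolution}\label{trial}

Let $\varrho$ be the distance from the axis, and $\ell$ the arc length along a meridian. Take $\psi=\varrho^nm$ in the frame of meridians and parallels, with $m$ a smooth, real, axisymmetric function. This field is smooth at the poles, since $\varrho^n$ represents the $n$th power of the vector field that generates rotations. Its gradient satisfies
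\[
|\nabla\psi|^2=\psi_\ell^2+n^2\varrho_\ell^2\psi^2/\varrho^2=\varrho^{2n}m_\ell^2+n\varrho_\ell(\psi^2)_\ell/\varrho .
\]
Using $d{\cal A}=2\pi\varrho\,d\ell$ and $K=-\varrho_{\ell\ell}/\varrho$, an integration by parts gives
\begin{equation}\label{kin}
\int|\nabla\psi|^2d{\cal A}=\int\left(nK\psi^2+\varrho^{2n}m_\ell^2\right)d{\cal A}.
\end{equation}
An overbar will denote an area average.

For the family (\ref{family}), $\varrho^2=\Phi$, $m=1$ and $d{\cal A}=dz\,d\varphi$. With primes denoting $z$ derivatives,
\[
K=-\tfrac12\Phi'',\qquad \Gamma\equiv k_2^2=\frac{1-\Phi'^2/4}{\Phi},\qquad(k_1-k_2)^2=\frac{(\Gamma-K)^2}\Gamma .
\]
The height along the axis has derivative $\sqrt\Gamma$. Since $\eta$ is a polynomial divisible by $v^2$, the function $\Gamma$ is smooth and positive for small $\epsilon$, and is analytic in $\epsilon$ uniformly in $z$. The surfaces are thus smooth, embedded and convex. By equation (\ref{kin}),
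\[
\Lambda=\frac{\overline{(\Gamma-K)^2/\Gamma}\;\;\overline{\Phi^{2n}}}{\left(\overline{(1-K)\Phi^n}\right)^2}.
\]
Write $K=1+\epsilon K_1$ and $\Gamma=1+\epsilon\Gamma_1+\epsilon^2\Gamma_2+O(\epsilon^3)$, where
\[
K_1=2(1-v)\eta_{vv}-\eta_v,\qquad
\Gamma_1=\frac{\eta+2(1-v)\eta_v}v,\qquad
\Gamma_2=\frac{\eta\Gamma_1-(1-v)\eta_v^2}v ,
\]
and put $e=\Gamma_1-K_1$. Then
\[
\Lambda=\frac{\overline{e^2}\;\overline{v^{2n}}}{\left(\overline{K_1v^n}\right)^2}\left[1+\epsilon(T_1+T_2+T_3)+O(\epsilon^2)\right],
\]
with
\[
T_1=\frac{\overline{e(2\Gamma_2-e\Gamma_1)}}{\overline{e^2}},\qquad
T_2=-2n\frac{\overline{\eta v^{2n-1}}}{\overline{v^{2n}}},\qquad
T_3=2n\frac{\overline{K_1\eta v^{n-1}}}{\overline{K_1v^n}} .
\]
All the averages follow from $\overline{v^k}=(2k)!!/(2k+1)!!$.

For $n=1$ and $\eta=v^2$, one has $K_1=4-6v$, $\Gamma_1=4-3v$, $\Gamma_2=v^2$ and $e=3v$. Then $\overline{e^2}=24/5$ and $\overline{K_1v}=-8/15$, so the prefactor is 9. The three corrections are $-6/7$, $-12/7$ and $16/7$, with sum $-2/7$.

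For $n=2$ and $\eta=34v^2+27v^3$,
\begin{align*}
K_1&=136+120v-405v^2, & \Gamma_1&=136+60v-135v^2,\\
\Gamma_2&=-680v^2+1485v^3+2916v^4, & e&=30v(9v-2),
\end{align*}
\[
2\Gamma_2-e\Gamma_1=8160v-34480v^2-21330v^3+42282v^4 .
\]
In units of $8/45045$, the averages of $v^2,\dots,v^6$ are 3003, 2574, 2288, 2080 and 1920. In the same units,
\begin{gather*}
\overline{e^2}=900\times104676,\qquad\overline{K_1v^2}=-209352,\qquad\overline{\eta v^3}=122560,\\
\overline{e(2\Gamma_2-e\Gamma_1)}=-30\times139435200,\qquad\overline{K_1\eta v}=-13258848 .
\end{gather*}
The prefactor is $300/61$, and
\[
T_1+T_2+T_3=\frac{-387320-1869040+2209808}{8723}=-\frac{4232}{793}.
\]
In both cases $\overline{K_1v^n}<0$, so $G>0$ for small positive $\epsilon$. This establishes equation (\ref{slopes}).

Finally, take $n=1$ and the spheroid with semi-axes $1,1,\sqrt2$. It need not be rescaled if equation (\ref{Lambda}) is written in the scale-invariant form
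\[
\Lambda=\frac{(U/4\pi)\,\overline{\psi^4}}{\left(\overline{\psi^2}-\frac1{4\pi}\int|\nabla\psi|^2d{\cal A}\right)^2}.
\]
Let $x$ be the axial component of the unit normal, and $p=1+x^2$. The principal radii are $2p^{-3/2}$ along a meridian and $p^{-1/2}$ along a parallel. Hence $\varrho^2=(2-p)/p$, $K\,d{\cal A}=dx\,d\varphi$ and $d{\cal A}=2p^{-2}dx\,d\varphi$. Choose $m=7-p$, so that
\begin{gather*}
p\,\psi^2=98-77p+16p^2-p^3,\\
p^2\psi^4=9604-15092p+9065p^2-2660p^3+410p^4-32p^5+p^6 .
\end{gather*}
The integrals of $p^{-1},\dots,p^{-4}$ over $0\le x\le1$ are $\pi/4$, $(\pi+2)/8$, $(3\pi+8)/32$ and $(15\pi+44)/192$. Those of $p$ and $p^2$ are $4/3$ and $28/15$. It follows that
\begin{align*}
\frac U{4\pi}&=\int_0^1\left(\frac2p+\frac p2-2\right)dx=\frac\pi2-\frac43\approx0.237463,\\
\frac1{4\pi}\int|\nabla\psi|^2d{\cal A}&=\int_0^1\left[\psi^2+2x^2(1-x^2)^2\right]dx=\frac{49\pi}2-\frac{1205}{21}\approx19.58807,\\
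\overline{\psi^2}&=\frac{57\pi+68}{2(\pi+2)}\approx24.02668,\\
\overline{\psi^4}&=\frac{255208-47145\pi}{30(\pi+2)}\approx694.322 .
\end{align*}
Thus $G>0$ and $\Lambda=8.368\ldots<8.37$, as stated in section \ref{stability}.

\end{document}
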